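\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lb}{\varLambda}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Determining modes for SQG at the endpoint]{Determining modes for the SQG equation: the endpoint wavenumber and the critical class of forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a determining wavenumber for the surface quasi-geostrophic (SQG) equation can be defined with the smallest critical norm, for every order $\alpha\in(0,2)$ of dissipation, and that the accompanying condition on low modes cannot be removed. For $\alpha\geq1$ this wavenumber is bounded whenever the force is in $L^p$ with $p\geq 2/(2\alpha-1)$, and the threshold is sharp. In particular, the critical equation has finitely many determining modes for every force in $L^2$, and at most $e^{C(1+G)}$ of them when $p>2$, where $G$ is the Grashof number. For every $\alpha<1$ there are forces with no finite set of determining modes.

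\bigskip
\noindent CLASSIFICATION CODE: 35Q35, 37L30.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how many Fourier modes determine a solution of the forced surface quasi-geostrophic (SQG) equation
\begin{equation}\label{QG}
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\alpha\theta=f,\qquad u=R^\perp\theta=\Lambda^{-1}(-\partial_2\theta,\partial_1\theta),
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$. Here $0<\alpha<2$, $\nu>0$, and $\Lambda=\sqrt{-\Delta}$. Both $\theta$ and $f$ have zero mean, and $f\in L^p$, $1<p<\infty$, does not depend on time. We write $P_N$ for the projection on the frequencies $|k|\leq N$, and
\[
G=\frac{\|f\|_p}{\nu^2},\qquad p_\alpha=\frac{2}{2\alpha-1}\quad(p_\alpha=\infty\text{ if }\alpha\leq\tfrac12).
\]
Thus $G$ is a Grashof number and, for $\alpha\geq\frac12$, $p_\alpha$ is the scaling critical exponent for the force.

Determining modes go back to the work of Foias and Prodi \cite{FP} on the 2D Navier-Stokes equations; see Jones and Titi \cite{JT} for an estimate of their number. The SQG equation \cite{CMT} is called subcritical, critical, or supercritical according as $\alpha>1$, $\alpha=1$, or $\alpha<1$. In the critical case global regularity was proved in \cite{KNV,CaV,CV}, and global attractors were constructed for $f\in L^\infty\cap H^1$ in \cite{CTV,CCV} and for $f\in L^p$, $p>2$, in \cite{CDa}.

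Cheskidov and Dai \cite{CD} attached a determining wavenumber $\lb_{\theta,r}(t)$ to each weak solution of \eqref{QG}. It is defined by two conditions: the high modes are small in the critical space $B^{1-\alpha+2/r}_{r,\infty}$, where $r<\infty$ (and $r<4/(\alpha-1)$ if $\alpha>1$), and the gradient of the low modes is dominated by the dissipation. They proved that $\lb_{\theta,r}\lesssim G^{2/(\alpha-1)}$ for $\alpha>1$ and large $G$. In \cite{CDs} they obtained a determining wavenumber of order $G^{1/(\alpha-1)}$ for $p>2/\alpha$; see also \cite{JMT} for data assimilation in this regime. For $\alpha=1$ the best bound known to us is the one in \cite{CD}. It requires $f\in L^\infty\cap H^1$ and has the form $G_\infty^{cG_\infty}$, where $G_\infty=\|f\|_\infty/\nu^2$. Whether finitely many modes are determining for $\alpha<1$ was left undecided.

As is pointed out in \cite{CD}, $\lb_{\theta,r}$ differs from the dissipation wavenumber of \cite{CS,D} in two respects: the latter is defined with $r=\infty$, and it involves no condition on low modes. We show that the first difference can be removed and the second cannot. Let $\lambda_q=2^q$, let $\theta_q$ be the Littlewood-Paley projections of $\theta$, and define
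\begin{equation}\label{def-lb}
\lb_\theta(t)=\min\Big\{\lambda_q:\ \lambda_j^{1-\alpha}\|\theta_j\|_\infty\leq c_\alpha\nu\ \ \forall j>q,\quad \lambda_q^{-\alpha}\sum_{j\leq q}\lambda_j\|\theta_j\|_\infty\leq c_\alpha\nu\Big\},
\end{equation}
where $q\geq0$, $\min\emptyset=\infty$, and $c_\alpha=c_0\alpha(2-\alpha)$ with a small absolute constant $c_0$. Up to the choice of the small constants, Bernstein's inequality gives $\lb_\theta\leq\lb_{\theta,r}$ for every $r$. An $L^\infty$ based wavenumber for the 3D Navier-Stokes equations was studied in \cite{CDk}.

\begin{Theorem}\label{thm}
Let $\alpha\in(0,2)$, let $\theta^1,\theta^2$ be weak solutions of \eqref{QG}, and set $w=\theta^1-\theta^2$, $\lb=\max\{\lb_{\theta^1},\lb_{\theta^2}\}$. Then for $t_0\leq t$, with the convention $\infty\cdot0=0$,
\begin{equation}\label{main}
\|w(t)\|_{H^{-1}}^2\lesssim e^{-\nu(t-t_0)}\|w(t_0)\|_{H^{-1}}^2+\nu\int_{t_0}^te^{-\nu(t-s)}\lb(s)^\alpha\|P_{\lb(s)}w(s)\|_{H^{-1}}^2\,ds.
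\end{equation}
In particular, if $P_{\lb(t)}w(t)=0$ for $t>0$, then $w$ decays exponentially. If $\theta^1,\theta^2$ are bounded in $L^2$ on $(-\infty,T]$ and $P_{\lb(t)}w(t)=0$ for $t<T$, then $\theta^1=\theta^2$ on $(-\infty,T]$.
\end{Theorem}

Convergence in the norms used in \cite{CD} is discussed in Remark \ref{rem-norm}.

We call a number $N$ \emph{determining} for $f$ if the following two properties hold for viscosity solutions (Definition \ref{def-sol}). First, $P_N(\theta^1-\theta^2)\to0$ as $t\to\infty$ implies $\theta^1-\theta^2\to0$ in $H^{-1}$. Second, two ancient solutions with $P_N\theta^1\equiv P_N\theta^2$ coincide. Let $N(f)\in[0,\infty]$ be the infimum of such $N$. The number of determining modes is of order $N(f)^2$.

In the next two theorems $\theta$ is any viscosity solution with $\theta(0)\in L^2$, and the bounds hold after a time that depends only on $\alpha$, $\nu$, and a bound for $\|\theta(0)\|_2$. Hence they hold at all times for ancient solutions and, by \eqref{main}, \emph{they are also bounds on $N(f)$}.

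\begin{Theorem}\label{thm-sub}
Let $\alpha\in(1,2)$. If $p=p_\alpha$, then $\lb_\theta\leq C(\alpha,\nu,f)<\infty$. If $p>p_\alpha$, then
\[
\lb_\theta\lesssim
\begin{cases}
(1+G)^{\frac1{2\alpha-1-2/p}},& p<2/\alpha,\\
\big((1+G)\log(2+G)\big)^{\frac1{\alpha-1}},& p=2/\alpha,\\
(1+G)^{\frac1{\alpha-1}},& p>2/\alpha.
\end{cases}
\]
As a bound on $\lb_\theta$, the first estimate is optimal.
\end{Theorem}

The exponent in the last line is that of \cite{CDs}; the new range is $p_\alpha\leq p\leq2/\alpha$. Our main estimate concerns the critical case.

\begin{Theorem}\label{thm-crit}
Let $\alpha=1$. For every $f\in L^2$ we have $\lb_\theta\leq C(\nu,f)<\infty$. If $f\in L^p$ with $p>2$, then
\[
\lb_\theta\leq e^{C_p(1+G)}.
\]
\end{Theorem}

For $f\in L^2$ even the solution of $\Lambda\theta=f$ may be unbounded, so arguments that start from an $L^\infty$ bound or a modulus of continuity are not available. We use instead a weighted integral of an exponential function of $\theta(x+h)-\theta(x)$. The equation for increments and the splitting of the kernels come from \cite{CV,CTV}. The functional may be viewed as an integrated version of the logarithmic moduli of continuity in \cite{DKSV,Ch}; in particular, Choi \cite{Ch} proved an exponential gradient bound for smooth solutions of the unforced equation.

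The remaining results show that the hypotheses above are needed.

\begin{Theorem}\label{thm-low}
There is an absolute constant $n_0$ with the following property. For every $\alpha\in(0,2)$ and $N>0$ there are a trigonometric polynomial $\Theta(x_1)$ of degree at most $n_0$ and a smooth $w\neq0$ with $P_Nw=0$, such that for each $\e>0$ the functions $\Theta\pm\e w$ are steady states of \eqref{QG} with a common smooth force.
\end{Theorem}

For small $\e$ both states have dissipation wavenumber $O(1)$. So neither the dissipation wavenumber nor any function of it is determining.

\begin{Theorem}\label{thm-sharp}
Let $\alpha\in(0,2)$ and $p<p_\alpha$. There are smooth forces $f_n$ with $\|f_n\|_p\to0$ and $N(f_n)\to\infty$.
\end{Theorem}

Thus for $\alpha\geq1$ the quantity $N(f)$ is bounded on balls of $L^p$ if $p>p_\alpha$, finite if $p=p_\alpha$, and unbounded in every neighborhood of zero if $p<p_\alpha$. For $\alpha<1$ we have $2/\alpha<p_\alpha$, so the assumption $p>2/\alpha$ of \cite{CD} gives no bound. In this regime $N(f)$ can in fact be infinite.

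\begin{Theorem}\label{thm-super}
Let $\alpha\in(0,1)$ and $(2\alpha-1)p<1$. There is $f\in L^p\cap H^{-\alpha/2}$, of arbitrarily small norm, such that for every $N$ equation \eqref{QG} has two distinct steady viscosity solutions with $P_N\theta^1=P_N\theta^2$. If $\alpha<\frac12$ and $0<\beta<1-2\alpha$, one can take $f\in C^\beta$.
\end{Theorem}

Two questions are not settled here. The first is the exact growth of $N(f)$ in $G$; for $\alpha=1$ our lower bound is only $G^{p/(p-1)}$ (Remark \ref{rem-lower}). The second is whether $N(f)<\infty$ for smooth forces when $\alpha<1$.

\section{Preliminaries}

\subsection{Notations}
We write $A\lesssim B$ if $A\leq CB$. In Section \ref{sec-pf} and Subsection \ref{sec-inc} the constants are absolute. Elsewhere they may depend on $\alpha$, $p$, and, in Section \ref{sec-ex}, on the profiles being used. The $L^p$ norm is $\|\cdot\|_p$, the $L^2$ pairing is $(\cdot,\cdot)$, and $\|g\|_{H^s}=\|\Lambda^sg\|_2$ for $g$ of zero mean. The substitution $(\theta,f,t)\mapsto(\theta/\nu,f/\nu^2,\nu t)$ allows us to assume from now on that $\nu=1$. We set
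\[
B(\theta,w)=\nabla\cdot(wR^\perp\theta+\theta R^\perp w)=R^\perp\theta\cdot\nabla w+R^\perp w\cdot\nabla\theta.
\]

\subsection{Littlewood-Paley decomposition and commutators}
Fix a smooth radial function $0\leq\chi\leq1$ equal to $1$ for $|\xi|\leq\frac34$ and to $0$ for $|\xi|\geq1$. Let $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$, and let $\Delta_q$ be the multiplier with symbol $\varphi(k/\lambda_q)$. Then $g_q=\Delta_qg$ has frequencies in $\frac34\lambda_q\leq|k|\leq2\lambda_q$, and $g=\sum_{q\geq0}g_q$ when $g$ has zero mean. Partial sums are denoted by $g_{\leq q}$ and $g_{[i,j]}$. We use Bernstein's inequalities and the bound $\|R^\perp g_q\|_\infty\lesssim\|g_q\|_\infty$ without comment.

If $T$ is convolution with a Schwartz function $h$ on $\R^2$, acting on periodic functions, then Minkowski's inequality gives
\begin{equation}\label{commu}
\|T(ab)-aTb\|_2\leq\big\||z|h\big\|_{L^1(\R^2)}\|\nabla a\|_r\|b\|_s,\qquad\tfrac1r+\tfrac1s=\tfrac12.
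\end{equation}
Finally, put $a_q(\theta)=\sum_{j\leq q}\lambda_j\|\theta_j\|_\infty$. Directly from \eqref{def-lb},
\begin{gather}
a_q(\theta)\lesssim\alpha^{-1}c_\alpha\max\{\lambda_q,\lb_\theta\}^\alpha\quad\text{for all }q,\label{a-up}\\
a_q(\theta)\leq c_\alpha\lambda_q^\alpha\ \text{ for all }q\geq Q\quad\Longrightarrow\quad\lb_\theta\leq\lambda_Q.\label{a-suff}
\end{gather}

\subsection{Weak and viscosity solutions}
\begin{Definition}\label{def-sol}
A weak solution is a function $\theta\in C_{\rm w}([t_0,T];L^2)$ of zero mean that solves \eqref{QG} in distributions. It is a viscosity solution if it is the limit in $C_{\rm w}([t_0,T];L^2)$ of smooth solutions of
\begin{equation}\label{VQG}
\partial_t\theta^n+R^\perp\theta^n\cdot\nabla\theta^n+\Lambda^\alpha\theta^n-\e_n\Delta\theta^n=f_n,
\end{equation}
where $0\leq\e_n\to0$, $f_n\to f$ in $L^p$, $\theta^n(t_0)\to\theta(t_0)$ in $L^2$, and all functions have zero mean. On $[t_0,\infty)$ this is required for every $T$. An ancient solution is a function bounded in $L^2$ on $(-\infty,T]$ that is a viscosity solution on $[t_0,T]$ for arbitrarily negative $t_0$.
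\end{Definition}

The viscosity solutions of \cite{CD} belong to this class from almost every initial time. Indeed, a subsequence of their approximations converges strongly in $L^2$ at almost every time, and for fixed $\e_n>0$ the solution of \eqref{VQG} depends continuously on the data and the force, which may therefore be smoothed.

\section{Proof of Theorem \ref{thm}}\label{sec-pf}

We measure the difference in $H^{-1}$. The negative index makes the interaction of low modes of $w$ with high modes of $\theta$ summable when $r=\infty$. The interaction of two high modes is then controlled by the commutator structure of the nonlinearity, which is familiar from the theory of weak solutions (see \cite{M}).

\begin{Lemma}\label{le-flux}
Let $\theta,w\in L^2$ have zero mean, $a_j=a_j(\theta)$, and $b_j=\lambda_j^{-1}\|w_j\|_2$. Then
\[
\lambda_q^{-2}|(\Delta_qB(\theta,w),w_q)|\lesssim\sum_{j\geq0}2^{-|j-q|}a_{\max\{j,q\}+6}\,b_jb_q.
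\]
\end{Lemma}

\begin{proof}
Let $v=\Delta_qw_q$. We estimate $(B(\theta,w),v)$ by splitting $w$ into three parts.

If $j\leq q-5$, we may replace $\theta$ by $\theta_{[q-2,q+2]}$ in $(B(\theta,w_j),v)$. The divergence form of $B$ gives
\[
|(B(\theta,w_j),v)|\lesssim a_{q+2}\|w_j\|_2\|w_q\|_2=\lambda_q^2\,2^{j-q}a_{q+2}b_jb_q.
\]

For $\tilde w=w_{[q-4,q+4]}$ we may replace $\theta$ by $\theta_{\leq q+6}$. Let $U=R^\perp\theta_{\leq q+6}$. Since $\Delta_q\tilde w=w_q$ and $(U\cdot\nabla w_q,w_q)=0$,
\[
(B(\theta,\tilde w),v)=\big(\Delta_q(U\cdot\nabla\tilde w)-U\cdot\Delta_q\nabla\tilde w,w_q\big)+(R^\perp\tilde w\cdot\nabla\theta_{\leq q+6},v).
\]
By \eqref{commu} with $r=\infty$, this is at most $Ca_{q+6}\|\tilde w\|_2\|w_q\|_2$ in absolute value.

If $j\geq q+5$, we may replace $\theta$ by $\tilde\theta=\theta_{[j-2,j+2]}$. The Riesz transforms are skew-adjoint, so
\[
(B(\theta,w_j),v)=\big(w_j,\,R^\perp\cdot(\tilde\theta\nabla v)-\nabla v\cdot R^\perp\tilde\theta\big).
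\]
Both $\tilde\theta$ and $\tilde\theta\nabla v$ have frequencies in $\lambda_j/8\leq|k|\leq9\lambda_j$. There $R^\perp$ acts as convolution with $\lambda_j^2h(\lambda_j\cdot)$ for a fixed Schwartz function $h$. Hence \eqref{commu} with $r=2$ yields
\[
|(B(\theta,w_j),v)|\lesssim\|w_j\|_2\,\lambda_j^{-1}\|\nabla^2v\|_2\|\tilde\theta\|_\infty\lesssim\lambda_q^2\,2^{q-j}a_{j+2}b_jb_q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
With $\theta=\frac12(\theta^1+\theta^2)$, the difference solves
\[
\partial_tw+\Lambda^\alpha w+B(\theta,w)=0.
\]
Each $w_q$ is Lipschitz in time, and
\begin{equation}\label{shell}
\frac12\frac{d}{dt}b_q^2+\frac9{16}\lambda_q^\alpha b_q^2\leq\lambda_q^{-2}|(\Delta_qB(\theta,w),w_q)|.
\end{equation}
We may assume that the integral in \eqref{main} is finite. Then $w=0$ at almost every time at which $\lb=\infty$, and the right side of \eqref{shell} vanishes there. When $\lb<\infty$, put $\mu_j=\max\{\lambda_j,\lb\}^{\alpha/2}$. Applying \eqref{a-up} to $\theta^1$ and $\theta^2$, we get
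\[
a_{\max\{j,q\}+6}(\theta)\lesssim\alpha^{-1}c_\alpha2^{\alpha|j-q|/2}\mu_j\mu_q.
\]
Since $\sum_{m\in\Z}2^{-(1-\alpha/2)|m|}\lesssim(2-\alpha)^{-1}$, Lemma \ref{le-flux} and Young's inequality show that the sum over $q$ of the right sides of \eqref{shell} is at most
\[
Cc_0\sum_q\mu_q^2b_q^2\leq Cc_0\sum_q\lambda_q^\alpha b_q^2+Cc_0\lb^\alpha\sum_{\lambda_q<\lb}b_q^2.
\]
The first sum on the right is bounded by $\|w\|_2^2$, so it is finite and can be absorbed once $Cc_0\leq\frac1{16}$. In the second sum $w_q=\Delta_qP_\lb w$. Therefore $Y=\sum_qb_q^2$, which is comparable to $\|w\|_{H^{-1}}^2$, satisfies
\[
Y'+Y\lesssim\lb^\alpha\|P_\lb w\|_{H^{-1}}^2
\]
in distributions, and \eqref{main} follows. For the last assertion let $t_0\to-\infty$.
\end{proof}

\section{A priori estimates}

\subsection{Estimates independent of the drift}
Given a smooth divergence free field $u$ and $\e\geq0$, let $S(t,s)g$ be the solution at time $t$ of
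\[
(\partial_t+u\cdot\nabla+\Lambda^\alpha-\e\Delta)\sigma=0
\]
whose value at time $s$ is $g$ minus its mean. The following bounds are standard.

\begin{Lemma}\label{le-S}
For $1\leq p\leq\infty$ and $\tau=t-s>0$, uniformly in $u$ and $\e$,
\[
\|S(t,s)g\|_p\leq2\|g\|_p,\qquad\|S(t,s)g\|_\infty\lesssim\tau^{-\frac2{\alpha p}}e^{-\tau/2}\|g\|_p.
\]
\end{Lemma}

\begin{proof}
The $L^p$ norms of $\sigma$ do not increase \cite{CC}. The energy inequality and Nash's inequality $\|\sigma\|_2^{2+\alpha}\lesssim\|\Lambda^{\alpha/2}\sigma\|_2^2\|\sigma\|_1^\alpha$ give $\|S\|_{L^1\to L^2}\lesssim\tau^{-1/\alpha}$. The adjoint equation has the same form, so $\|S\|_{L^2\to L^\infty}\lesssim\tau^{-1/\alpha}$. Composition and interpolation prove the claim for $\tau\leq2$. For $\tau>2$ use in addition that $\|S\|_{L^2\to L^2}\leq e^{-\tau}$.
\end{proof}

A smooth solution of \eqref{VQG} satisfies, with $u=R^\perp\theta^n$,
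\begin{equation}\label{duh}
\theta^n(t)=S(t,0)\theta^n(0)+\int_0^tS(t,s)f_n\,ds.
\end{equation}

\subsection{Estimates on increments in the critical case}\label{sec-inc}
Dividing a solution of \eqref{VQG} with $\alpha=1$ by a constant $\gamma>0$, we obtain a solution of
\begin{equation}\label{scaled}
\partial_t\vartheta+\gamma R^\perp\vartheta\cdot\nabla\vartheta+\Lambda\vartheta-\e\Delta\vartheta=F.
\end{equation}

\begin{Theorem}\label{thm-inc}
There is an absolute constant $\gamma_0\in(0,1)$ with the following property. Let $\vartheta$ be a smooth solution of \eqref{scaled} on $[T-1,T]$, with $0<\gamma\leq\gamma_0$ and $\e\geq0$. Assume that $F=F_1+F_2$ and that, for some $K,E\geq1$,
\[
\|F_1\|_\infty\leq K,\qquad\|F_2\|_2\leq\gamma_0,\qquad\sup_{T-1\leq t\leq T}\int_{\T^2}e^{4|\vartheta|}\,dx\leq E.
\]
Then $\|\vartheta_q(T)\|_\infty\lesssim1$ whenever $\lambda_q\geq(K^4E)^8$.
\end{Theorem}

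For $s\in\R$ let
\[
\phi(s)=(s-1)_+^8e^s,\qquad\Phi(s)=\int_0^s\phi,\qquad\psi(s)=s\phi(s).
\]
Then $\phi\leq\phi'$ and $0\leq\Phi\leq\phi\leq\psi\lesssim e^{2s}$. Also $\phi(b/\beta)\leq\beta^{-8}\phi(b)$ for $b\geq0$ and $\beta\geq1$. Considering the cases $b\leq\beta a$ and $b>\beta a$, we deduce that
\begin{equation}\label{young}
\phi(a)b\leq\beta\psi(a)+\beta^{-8}\psi(b),\qquad a\in\R,\ b\geq0,\ \beta\geq1.
\end{equation}
For $x\in\T^2$ and $h\in\R^2$ put $g(x,h)=\delta_h\vartheta(x)=\vartheta(x+h)-\vartheta(x)$. Operators without a subscript act in $x$. Define $j(h)=\int_{\T^2}\psi(g)\,dx$, so that $j\lesssim E$ by the Cauchy-Schwarz inequality, and
\begin{equation}\label{D}
D(h)=\int_{\T^2}\phi(g)\Lambda g\,dx=\frac1{4\pi}\int_{\T^2}\int_{\R^2}\frac{(\phi(a)-\phi(b))(a-b)}{|z|^3}\,dz\,dx,
\end{equation}
where $a=g(x,h)$ and $b=g(x+z,h)$. The last integrand is nonnegative. For $\ell>0$ let $\rho=\ell+|h|$ and
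\[
\cE_\ell=\int_{\R^2}\int_{\T^2}\frac{\Phi(g)}{\rho^5}\,dx\,dh,\qquad
\cD_\ell=\int_{\R^2}\frac{D(h)}{\rho^5}\,dh,\qquad
\cJ_\ell=\int_{\R^2}\frac{j(h)}{\rho^6}\,dh.
\]
These quantities are finite because $\vartheta$ is smooth and periodic.

\begin{Lemma}\label{le-E}
If $\gamma_0$ is small enough, then under the assumptions of Theorem \ref{thm-inc},
\[
\frac{d}{dt}\cE_\ell+c\cJ_\ell\leq C(\ell^{-2}+K^4E),\qquad\ell>0,
\]
with absolute constants $c,C>0$.
\end{Lemma}

\begin{proof}
The increment solves
\[
\partial_tg+\gamma R^\perp\vartheta\cdot\nabla g+\gamma R^\perp g\cdot\nabla_hg+\Lambda g-\e\Delta g=\delta_hF,
\]
and $R^\perp g=\delta_hR^\perp\vartheta$ is divergence free in $h$. Multiplying by $\phi(g)\rho^{-5}$ and integrating, we get
\begin{equation}\label{E1}
\frac{d}{dt}\cE_\ell+\cD_\ell\leq5\gamma\int\Big|\int\Phi(g)R^\perp g\,dx\Big|\frac{dh}{\rho^6}+\int\Big|\int\phi(g)\delta_hF\,dx\Big|\frac{dh}{\rho^5}=I+J.
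\end{equation}

\emph{Step 1: the tail.} Let $A\geq2$ be a constant to be fixed, $r=A\rho$, and
\[
M(x,h)=\int_{|z|\geq r/2}\frac{\rho}{|z|^3}|\delta_z\vartheta(x)|\,dz.
\]
Suppose that $\kappa\in C_c^\infty(\R^2)$ is supported in $|z|\geq r$ and $|\nabla\kappa|\lesssim|z|^{-3}$. Since $|h|\leq r/2$,
\begin{equation}\label{outer}
\Big|\int\kappa(z)g(x+z,h)\,dz\Big|=\Big|\int(\kappa(z-h)-\kappa(z))\delta_z\vartheta(x)\,dz\Big|\lesssim M(x,h).
\end{equation}
We claim that, with a constant independent of $A$,
\begin{equation}\label{tail}
\iint\phi(g)M\rho^{-6}\,dx\,dh\lesssim A^{-1/2}\cJ_\ell.
\end{equation}
Apply \eqref{young} with $a=g$, $b=|\delta_z\vartheta|$, and $\beta=(|z|/\rho)^{1/2}$. Since $\int\psi(|\delta_z\vartheta|)\,dx=j(z)+j(-z)$, the left side of \eqref{tail} is at most
\[
\int\frac{j(h)}{\rho^6}\int_{|z|\geq A\rho/2}\frac{\rho^{1/2}}{|z|^{5/2}}\,dz\,dh+2\int_{|z|\geq\ell}\frac{j(z)}{|z|^7}\int_{\rho\leq2|z|/A}\frac{dh}{\rho}\,dz.
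\]
The inner integrals are $O(A^{-1/2})$ and $O(|z|/A)$ respectively, which proves \eqref{tail}.

\emph{Step 2: the dissipation.} Fix a smooth radial $\eta\geq0$ of integral one supported in $1\leq|z|\leq2$, and let $\eta_r=r^{-2}\eta(\cdot/r)$. As $\eta_r\lesssim r|z|^{-3}$, formula \eqref{D} gives
\[
2\int\phi(g)(g-\eta_r*g)\,dx=\iint\eta_r(z)(\phi(a)-\phi(b))(a-b)\,dz\,dx\lesssim rD(h).
\]
Hence $j(h)\lesssim A\rho D(h)+\int\phi(g)M\,dx$ by \eqref{outer}. Integrating against $\rho^{-6}$ and using \eqref{tail}, we obtain $\cJ_\ell\lesssim A\cD_\ell+A^{-1/2}\cJ_\ell$. We now fix $A$ to be a large absolute constant, so that
\begin{equation}\label{coerc}
\cJ_\ell\lesssim\cD_\ell.
\end{equation}

\emph{Step 3: the nonlinear term.} With $k(z)=z^\perp/(2\pi|z|^3)$ we have
\[
R^\perp g(x,h)=\lim_{L\to\infty}\text{p.v.}\int k(z)\chi(z/L)g(x+z,h)\,dz.
\]
Let $k^{\rm in}(z)=k(z)\chi(z/2r)$. By \eqref{outer}, the contribution of $k-k^{\rm in}$ is $O(M)$. To treat $k^{\rm in}$, let $\Psi$ be a primitive of $\Phi$. The kernel is odd and $\int(\Psi(b)-\Psi(a))\,dx=0$ for each $z$. So the contribution of $k^{\rm in}$ to $\int\Phi(g)R^\perp g\,dx$ equals
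\[
-\iint k^{\rm in}(z)\big[\Psi(b)-\Psi(a)-\Phi(a)(b-a)\big]\,dz\,dx.
\]
Since $0\leq\Phi'\leq\phi'$,
\[
0\leq\Psi(b)-\Psi(a)-\Phi(a)(b-a)\leq(\Phi(b)-\Phi(a))(b-a)\leq(\phi(b)-\phi(a))(b-a).
\]
This is where the exponential growth of $\phi$ is needed. Using $|k^{\rm in}|\lesssim\rho|z|^{-3}$ and $\Phi\leq\phi$, we arrive at
\[
\Big|\int\Phi(g)R^\perp g\,dx\Big|\lesssim\rho D(h)+\int\phi(g)M\,dx.
\]
Thus $I\lesssim\gamma_0\cD_\ell$ by \eqref{tail} and \eqref{coerc}.

\emph{Step 4: the force.} Let $H(s)=\int_0^s\sqrt{\phi'}$. By the Cauchy-Schwarz inequality,
\[
(H(a)-H(b))^2\leq(\phi(a)-\phi(b))(a-b),
\]
and in particular $H^2\leq\psi$. The embedding $H^{1/2}\subset L^4$ then gives $\|H(g)\|_4^2\lesssim D+j$. For $s\geq3$ we have $H(s)^2\geq\phi(s-1)\gtrsim\phi(s)$, while $\phi(s)\lesssim\psi(s)^{1/2}$ for $s\leq3$. Therefore
\[
\|\phi(g)\|_2\lesssim D+j+j^{1/2}\leq D+j+\rho^{-1}j+\rho.
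\]
Since also $\|\phi(g)\|_1\leq j$, it follows that
\[
\Big|\int\phi(g)\delta_hF\,dx\Big|\lesssim\gamma_0(D+\rho^{-1}j+\rho)+Kj.
\]
If $\rho\leq\gamma_0/K$, then $Kj\leq\gamma_0\rho^{-1}j$. Otherwise we use $Kj\lesssim KE$. Integrating against $\rho^{-5}$ and using \eqref{coerc}, we obtain
\[
J\lesssim\gamma_0\cD_\ell+\ell^{-2}+\gamma_0^{-3}K^4E.
\]
For a small absolute $\gamma_0$, the lemma follows from \eqref{E1} and \eqref{coerc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inc}]
Let $X_\ell=\ell\cE_\ell$ and $\ell_0=(K^4E)^{-1/2}$. For $\ell\leq\ell_0$ we have the crude bound $X_\ell\lesssim E\ell^{-2}\leq\ell^{-4}$. We improve it by iterating over scales.

Where $\rho\leq128\ell$ we have $\Phi(g)\rho^{-5}\leq128\ell\,\psi(g)\rho^{-6}$, and elsewhere $128\ell+|h|\leq2\rho$. Hence $\cE_\ell\leq128\ell\cJ_\ell+32\cE_{128\ell}$, that is,
\[
X_\ell\leq128\ell^2\cJ_\ell+\tfrac14X_{128\ell}.
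\]
Lemma \ref{le-E} now gives, with new absolute constants,
\[
\frac{d}{dt}X_\ell\leq-\frac c\ell\Big(X_\ell-\frac14X_{128\ell}-C\Big),\qquad\ell\leq\ell_0.
\]
Let $\ell_n=2^{-7n}\ell_0$, and let $Y_n$ be the supremum of $X_{\ell_n}$ over $[T-2^{-n},T]$. For $n\geq1$ apply Gr\"onwall's inequality starting from time $T-2^{1-n}$. Since $2^{-n}\geq\ell_n^{1/7}$,
\[
Y_n\leq C\ell_n^{-4}e^{-c\ell_n^{-6/7}}+\tfrac14Y_{n-1}+C\leq\tfrac14Y_{n-1}+C'.
\]
Thus $Y_n\lesssim1+4^{-n}\ell_0^{-4}$, which is $O(1)$ as soon as $\ell_n\leq\ell_0^{15}$. Moreover, $X_\ell\leq128X_{\ell_n}$ for $\ell_n\leq\ell\leq128\ell_n$. We conclude that
\begin{equation}\label{X}
X_\ell(T)\lesssim1\qquad\text{for all }\ell\leq\ell_0^{15}.
\end{equation}

Take $\ell=\lambda_q^{-1}\leq\ell_0^{16}$. Since $s\leq2+\Phi(s)$,
\[
|\vartheta-\eta_\ell*\vartheta|\leq2+m,\qquad m(x)=\int\eta_\ell(h)\Phi(|\delta_h\vartheta(x)|)\,dh,
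\]
and $\|m\|_1\lesssim\ell^3\cE_\ell=\ell^2X_\ell$. The function $\hat\eta(\xi)=\int\eta(z)\cos(\xi\cdot z)\,dz$ is less than $1$ for $\xi\neq0$, so $\varphi/(1-\hat\eta)\in C_c^\infty$. Consequently $\vartheta_q$ is the convolution of $\vartheta-\eta_\ell*\vartheta$ with a periodic kernel whose $L^1$ and $L^\infty$ norms are $O(1)$ and $O(\ell^{-2})$. Hence $\|\vartheta_q\|_\infty\lesssim1+X_\ell$, and \eqref{X} finishes the proof.
\end{proof}

\section{Bounds on the determining wavenumber}

Each $a_q$ is continuous under weak convergence in $L^2$. It therefore suffices to verify the hypothesis of \eqref{a-suff} for the approximations $\theta^n$ with $n$ large and $Q$ independent of $n$. We drop the superscript $n$.

\subsection{The subcritical case: proof of Theorem \ref{thm-sub}}
By Lemma \ref{le-S}, Bernstein's inequality, and \eqref{duh}, for $t$ large in terms of $\|\theta(0)\|_2$,
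\[
\|\theta_q(t)\|_\infty\leq\frac{c_\alpha}4+C\|f_n\|_p\int_0^\infty\min\big\{\lambda_q^{2/p},\tau^{-\frac2{\alpha p}}e^{-\tau/2}\big\}\,d\tau.
\]
Splitting at $\tau=\lambda_q^{-\alpha}$, we see that the integral is $O(m_q)$, where $m_q$ equals $\lambda_q^{2/p-\alpha}$, $1+q$, or $1$ according as $p<2/\alpha$, $p=2/\alpha$, or $p>2/\alpha$. Hence
\[
\lambda_q^{-\alpha}a_q(\theta)\leq\frac{c_\alpha}2+C\|f_n\|_p\lambda_q^{1-\alpha}m_q,
\]
and \eqref{a-suff} gives the three bounds. If $p=p_\alpha$, then $\lambda_q^{1-\alpha}m_q=1$. In this case choose $f^\flat\in L^\infty$ close to $f$ in $L^p$. Treating $f_n-f^\flat$ and $f^\flat$ separately, we get
\[
\lambda_q^{-\alpha}a_q(\theta)\leq\frac{c_\alpha}2+C\|f_n-f^\flat\|_p+C\lambda_q^{1-\alpha}\|f^\flat\|_\infty,
\]
which is at most $c_\alpha$ for all large $q$.

For optimality, let $\theta=M\lambda_q^{\alpha-3}\sum_k\varphi(k/\lambda_q)e^{ik\cdot x}$ and $f=\Lambda^\alpha\theta+R^\perp\theta\cdot\nabla\theta$. For a fixed large $M$ and all large $q$, this steady state has $\lambda_q^{1-\alpha}\|\theta_q\|_\infty>c_\alpha$. So $\lb_\theta\geq\lambda_q$, while $\|f\|_p\lesssim\lambda_q^{2\alpha-1-2/p}$. \qed

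\subsection{The critical case: proof of Theorem \ref{thm-crit}}
Let $\gamma\leq\gamma_0$ and $\gamma_1\leq\gamma_0/2$ be small absolute constants. Put $\vartheta=\theta/\gamma$ and
\[
F_1=\gamma^{-1}f\,1_{\{|f|\leq\gamma K\}},\qquad F_2=\gamma^{-1}f_n-F_1.
\]
Since $f\in L^2$, we can choose $K\geq1$, depending only on $f$ and $\gamma$, so that $\|F_2\|_2\leq\gamma_1$ for large $n$. It remains to bound $\int e^{4|\vartheta|}$, for which we use \eqref{duh} and Lemma \ref{le-S}.

The initial data contribute $O(1)$ to $\|\vartheta(t)\|_\infty$ once $t\geq\|\vartheta(0)\|_2$. The force $F_1$ contributes at most $C_s\|F_1\|_s$ for any $s\in(2,\infty]$. Let $\sigma$ be the contribution of $F_2$. Given $\tau\in(0,1]$, split the time integral into the part within distance $\tau$ of $t$ and the rest. This gives $\sigma=\sigma'+\sigma''$ with
\[
\|\sigma'\|_2\leq\tau,\qquad\|\sigma''\|_\infty\leq C\gamma_1\log(e/\tau)\leq\tfrac14\log(e/\tau),
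\]
provided $\gamma_1$ is small. By Chebyshev's inequality, $|\{e^{4|\sigma|}>e^5/\tau\}|\leq\tau^2$, and so $\int e^{4|\sigma|}\lesssim1$. Therefore Theorem \ref{thm-inc} applies at all large times with
\[
E=\exp\big(C_s(1+\|F_1\|_s)\big).
\]

Let $N_0=(K^4E)^8$. We have $\|\theta_j\|_\infty\lesssim\gamma$ for $\lambda_j\geq N_0$, and $\|\theta_j\|_\infty\lesssim\lambda_j\|\theta\|_2\lesssim\gamma E\lambda_j$ for all $j$. Hence $a_q(\theta)\leq C\gamma(EN_0^2+\lambda_q)$ with an absolute constant $C$. Taking $2C\gamma\leq c_1$, we conclude from \eqref{a-suff} that
\[
\lb_\theta\leq2EN_0^2=2K^{64}E^{17}.
\]
The choice $s=\infty$ proves the first assertion. If $p>2$, then
\[
\|f1_{\{|f|>\gamma K\}}\|_2^2\leq G^p(\gamma K)^{2-p},
\]
so we can take $K\lesssim(1+G)^{p/(p-2)}$. The choice $s=p$ gives $\log E\lesssim1+G$, and the second assertion follows. \qed

\begin{Remark}\label{rem-norm}
Convergence of $w$ in $H^{-1}$ can be upgraded to convergence in the spaces $B^0_{l,l}$, $l>2$, used in \cite{CD}. If $\alpha<1$ and $P_\lb w=0$, then $\|w_q\|_\infty\leq2c_\alpha\lambda_q^{\alpha-1}$ for all $q$, so even $\sum_q\|w_q\|_\infty\to0$. If $\alpha\geq1$ and $p>2/\alpha$, viscosity solutions are bounded in $L^2$ and satisfy
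\[
\lim_{Q\to\infty}\limsup_{t\to\infty}\sup_{q\geq Q}\|\theta_q(t)\|_\infty=0.
\]
For $\alpha=1$ this holds because $\gamma$ above may be arbitrarily small. For $\alpha>1$ it follows from Duhamel's formula for $e^{-t\Lambda^\alpha}$, since $u\theta$ is eventually bounded in every $L^s$, $s<\infty$. In both cases $\sum_q\|w_q\|_l^l\leq\|w\|_2^2\sup_q\|w_q\|_\infty^{l-2}\to0$.
\end{Remark}

\section{Counterexamples}\label{sec-ex}

We will use the following perturbation lemma three times.

\begin{Lemma}\label{le-pert}
Let $H_n$ be closed subspaces of a Hilbert space $H$, with orthogonal projections $\pi_n$. Let $D$ and $D_n$ be boundedly invertible operators in $H$ and $H_n$, with $\sup_n\|D_n^{-1}\|<\infty$. Assume that every $W$ in a core of $D$ lies in the domain of $D_n$ for large $n$, and $D_nW\to DW$. If $K_n=\pi_nK_n\pi_n$ converges in norm to a compact operator $K$, then $D_n^{-1}K_n\to D^{-1}K$ in norm.
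\end{Lemma}

\begin{proof}
For $W$ in the core, $D_n^{-1}\pi_nDW-W=D_n^{-1}\pi_n(DW-D_nW)\to0$. Thus $D_n^{-1}\pi_n\to D^{-1}$ strongly, and hence uniformly on compact sets.
\end{proof}

\subsection{An index for shear flows}
Degree theory was used to produce secondary steady flows by Yudovich \cite{Y}, and the criterion below is modeled on the neutral mode criterion for the Euler equation (see \cite{L}).

Let $\Theta(x_1)$ be smooth and even, with velocity $(0,U(x_1))$. Then $U$ is odd and $V:=\Theta'=|\partial|U$. For $k>0$ put $\Lambda_k=(k^2-\partial^2)^{1/2}$. On functions $W(x_1)e^{ikx_2}$ the operator $\Lambda^\alpha+B(\Theta,\cdot)$ acts as
\[
\cL_k=D-K,\qquad D=\Lambda_k^\alpha+ikU,\qquad K=ikV\Lambda_k^{-1}.
\]
We consider these operators on a circle or on the line. On the line we assume that $U$ is bounded and $V$ vanishes at infinity. They preserve the \emph{real} Hilbert space
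\[
\mathcal H=\{W\in L^2:\ W(-x)=\overline{W(x)}\},
\]
whose complexification is $L^2$. We have $\|D^{-1}\|\leq k^{-\alpha}$, and $T=D^{-1}K$ is compact. When $\cL_k$ is invertible, let $\ind_k(U)$ be the Leray-Schauder index of $I-T$ on $\mathcal H$. It equals $(-1)^m$, where $m$ is the total algebraic multiplicity of the eigenvalues of $T$ in $(1,\infty)$, and it is stable under perturbations of $T$ that are small in norm. Note that
\begin{equation}\label{Tsmall}
\|T\|\leq k^{-\alpha}\|V\|_\infty.
\end{equation}

\begin{Lemma}\label{le-ind}
Let $U_s$, $s>0$, be profiles as above, nonzero almost everywhere, with $|\partial|U_s=\kappa_sU_s$. Assume that $\kappa_s$ is smooth and even, and depends continuously on $s$ in $L^\infty$. On the line assume also that $\kappa_s$ and $\kappa_s'$ vanish at infinity. If $\Lambda_k-\kappa_s$ is positive for one value of $s$ and has negative spectrum for another, then $\ind_k(AU_s)=-1$ for some $s,A>0$.
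\end{Lemma}

\begin{proof}
The first two min-max values $\mu_1\leq\mu_2$ of $\Lambda_k-\kappa_s$ are continuous in $s$. At a boundary point of $\{s:\mu_1<0\}$ in $(0,\infty)$, the value $\mu_1=0$ is an eigenvalue below the essential spectrum. It is simple by the Perron-Frobenius theorem, because $e^{-t\Lambda_k}$ has a positive kernel. So we can fix $s$ with $\mu_1<0<\mu_2$. Then the compact self-adjoint operator $\Lambda_k^{-1/2}\kappa_s\Lambda_k^{-1/2}$ has exactly one eigenvalue in $[1,\infty)$, which is simple and larger than $1$. The same holds for $\kappa_s\Lambda_k^{-1}$.

Equip $H^{\alpha/2}$ with the norm $\|\Lambda_k^{\alpha/2}\cdot\|_2$. On this space $Z=ik\Lambda_k^{-\alpha}U_s$ is bounded, skew-adjoint, and injective, and $\kappa_s\Lambda_k^{-1}$ is compact. For the profile $AU_s$,
\[
T=(I+AZ)^{-1}AZ\,\kappa_s\Lambda_k^{-1}.
\]
By the spectral theorem $(I+AZ)^{-1}AZ\to I$ strongly as $A\to\infty$. Hence $T\to\kappa_s\Lambda_k^{-1}$ in norm on $H^{\alpha/2}$. Both operators map $L^2$ into $H^{\alpha/2}$, so their nonzero eigenvalues and multiplicities are the same in the two spaces. Thus the index is $-1$ for large $A$.
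\end{proof}

\begin{Lemma}\label{le-pair}
Let $k\in\mathbb N$ and $\ind_k(U)=-1$ on $\T$. There are $\tau\in(0,1)$ and a smooth $w=\Rea(W(x_1)e^{ikx_2})\neq0$ such that, for each $\e$, both $\tau\Theta\pm\e w$ are steady states with the force $\tau\Lambda^\alpha\Theta+\e^2R^\perp w\cdot\nabla w$.
\end{Lemma}

\begin{proof}
Since $\ind_k(0)=1$, the operator $\cL_k$ with profile $\tau U$ annihilates some $W\neq0$ for some $\tau\in(0,1)$. The equation $\cL_kW=0$ shows that $W\in H^s$ implies $W\in H^{s+\alpha}$, so $W$ is smooth. The claim follows from $\Lambda^\alpha w+B(\tau\Theta,w)=0$. (Placing the quadratic term in the force is Golovkin's trick; see the account in \cite{CFMS}.)
\end{proof}

\subsection{The condition on low modes: proof of Theorem \ref{thm-low}}
For $r\in C^1[-1,1]$ define
\[
I_1(r)=\text{p.v.}\int_{-1}^1\frac{(t-\frac12)^2}{t}r(t)\sqrt{1-t^2}\,dt,\qquad I_2(r)=\int_{-1}^1t\,r(t)\sqrt{1-t^2}\,dt.
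\]
There is a polynomial $r$, positive on $[-1,1]$, with $I_1(r)=0$ and $I_2(r)<0$. Indeed, take a smooth $r\geq0$ such that $r\sqrt{1-t^2}$ consists of narrow bumps of mass $4$ at $t=-\frac12$ and mass $m$ at $t=\frac1{10}$. Then $(I_1,I_2)$ is close to $(-8+\frac85m,\,-2+\frac1{10}m)$. For $m=4$ and $m=6$ the values of $I_1$ have opposite signs, and $I_2<0$. Approximate these two functions in $C^1$ by positive polynomials and take a convex combination.

Fix this $r$, put $Q(t)=(t-\frac12)^2r(t)$, and define
\[
U_s(x)=\sin x\cos x\,(s+Q(\cos x)),\qquad s\geq0.
\]
These are odd trigonometric polynomials of a fixed degree $n_0$. The operator $|\partial|$ on $\T$ has the kernel $(4\pi\sin^2\frac{x-y}2)^{-1}$. Hence, if $U$ is odd and $U(x)=0$,
\[
|\partial|U(x)=-\frac1\pi\,\text{p.v.}\int_0^\pi\frac{\sin x\sin y}{(\cos x-\cos y)^2}U(y)\,dy.
\]
The substitution $t=\cos y$ gives
\[
|\partial|U_0(\tfrac\pi2)=-\frac{I_1(r)}\pi=0,\qquad|\partial|U_0(\tfrac\pi3)=-\frac{\sqrt3}{2\pi}I_2(r)>0.
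\]
Therefore $|\partial|U_0=\sin x\cos x\,\tilde Q(\cos x)$ for a polynomial $\tilde Q$ with $\tilde Q(\frac12)>0$, and
\[
|\partial|U_s=\kappa_sU_s,\qquad\kappa_s(x)=\frac{2s+\tilde Q(\cos x)}{s+Q(\cos x)},\qquad s>0.
\]

Let $k>\max\{N,2\}$ be an integer. As $s\to\infty$ we have $\kappa_s\to2$ uniformly, so $\Lambda_k-\kappa_s$ is positive for large $s$. On the other hand, $Q$ has a double zero at $\frac12$. So $\int\kappa_sW^2\to+\infty$ as $s\to0$ if $W$ is a fixed narrow bump centered at $\pi/3$, and $\Lambda_k-\kappa_s$ has negative spectrum for small $s$. Lemmas \ref{le-ind} and \ref{le-pair} now give the steady states, and $P_Nw=0$ because $k>N$. \qed

\subsection{The range of $p$: proof of Theorem \ref{thm-sharp}}
We use the following result of Castro, Faraco, Mengual, and Solera \cite{CFMS}: \emph{there are a radial $\Theta\in C_c^\infty(\R^2)$, a nonzero $W_0\in L^2(\R^2;\mathbb C)$, and $\zeta_0$ with $\Rea\zeta_0>0$, such that $-B(\Theta,W_0)=\zeta_0W_0$.} We place this vortex in a large periodic cell. Step 1 follows the perturbation scheme of \cite{ABC,CFMS}, and Step 2 is the bootstrap argument of \cite{GS} (see \cite{FPV} for critical SQG).

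\emph{Step 1: linear instability.} Regard $\Theta$ as a function on $\T_n^2=(\R/2\pi n\Z)^2$, and identify $L^2(\T_n^2)$ with $L^2([-\pi n,\pi n]^2)\subset L^2(\R^2)$. We claim that for all sufficiently small $\mu>0$ and large $n$, the operator
\[
\cM=-\mu\Lambda^\alpha-B(\Theta,\cdot)
\]
on $\T_n^2$ has an eigenvalue with positive real part. It is enough to argue along an arbitrary sequence $(n,\mu)\to(\infty,0)$.

On the plane let $u=R^\perp\Theta$ and $E=\nabla\Theta\cdot R^\perp$, and let $u_n$, $E_n$ be their analogues on $\T_n^2$. By scaling, the periodic and Euclidean Riesz kernels differ by $O(n^{-2})$ on $[-\frac32\pi n,\frac32\pi n]^2$. Hence $u_n\to u$ locally uniformly, and the Hilbert-Schmidt norm of $E_n-E$ is $O(n^{-1})$. For $\Rea\zeta>0$ define
\begin{align*}
K&=\tfrac12(E+E^*),&D&=\zeta+u\cdot\nabla+\tfrac12(E-E^*),\\
K_n&=\tfrac12(E_n+E_n^*),&D_n&=\zeta+u_n\cdot\nabla+\tfrac12(E_n-E_n^*)+\mu\Lambda^\alpha,
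\end{align*}
where $D$ and $D_n$ are the closures of these operators on test functions. The operator $K$ is compact, being a sum of commutators of Riesz transforms with $C_c^\infty$ functions. The energy estimate gives $\|D^{-1}\|,\|D_n^{-1}\|\leq1/\Rea\zeta$. By Lemma \ref{le-pert} and Vitali's theorem, $D_n^{-1}K_n\to D^{-1}K$ in norm, locally uniformly in $\zeta$.

The operator $I+D^{-1}K$ is invertible for large $\Rea\zeta$, but not at $\zeta_0$. By the analytic Fredholm theorem it is invertible on a small circle around $\zeta_0$. If $I+D_n^{-1}K_n$ were invertible in the whole disc along a subsequence, the maximum principle would bound the inverses uniformly at $\zeta_0$, and the limit would be invertible there. Since $\zeta-\cM=D_n(I+D_n^{-1}K_n)$ and $K_n$ is compact, the claim follows. We fix $\mu$ from now on.

\emph{Step 2: an ancient solution.} Fix a large $n$. After subtracting its mean, $\Theta$ is a steady state on $\T_n^2$ with viscosity $\mu$ and force $F_n=u_n\cdot\nabla\Theta+\mu\Lambda^\alpha\Theta$. Energy estimates in $H^s$ show that $e^{t\cM}$ is smoothing, hence compact, for $t>0$. So $\cM$ has an eigenvalue $\zeta$ with maximal real part $\sigma>0$, with a smooth eigenfunction $W$ of zero mean and $\|W\|_2=1$, and $\|e^{t\cM}\|_{L^2\to L^2}\leq Ce^{3\sigma t/2}$. Taking $W$ real if $\zeta$ is real, we have $\|\Rea(e^{\zeta t}W)\|_2\geq ce^{\sigma t}$.

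Let $\Theta+v$ be the local smooth solution with $v(0)=\delta\Rea W$. For integers $s\geq3$ the usual energy estimate reads
\[
\frac d{dt}\|v\|_{H^s}^2+2\mu\|v\|_{H^{s+\alpha/2}}^2\leq C_s(1+\|v\|_{H^3})\|v\|_{H^s}^2.
\]
As long as $\|v\|_{H^3}\leq1$ and $\|v\|_2\leq2\delta e^{\sigma t}$, interpolation gives $\frac d{dt}\|v\|_{H^s}^2\leq C_s\|v\|_2^2$, and hence $\|v\|_{H^s}\leq C_s\delta e^{\sigma t}$. Duhamel's formula then yields
\[
\|v(t)-\delta\Rea(e^{\zeta t}W)\|_2\leq C(\delta e^{\sigma t})^2.
\]
Therefore, for a small $\eta>0$ independent of $\delta$, these bounds persist up to the time $T_\delta$ defined by $\delta e^{\sigma T_\delta}=\eta$, and $\|v(T_\delta)\|_2\geq c\eta/2$. As $\delta\to0$, a subsequence of $\Theta+v(\cdot+T_\delta)$ converges to a bounded smooth solution on $(-\infty,0]$ that differs from $\Theta$.

\emph{Step 3: rescaling.} Let $N\in\mathbb N$ and $m=nN$. The map
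\[
\theta\mapsto\mu^{-1}m^{\alpha-1}\theta(mx,\mu^{-1}m^\alpha t)
\]
turns our two solutions into distinct ancient solutions of \eqref{QG} with $\nu=1$ and force $f=\mu^{-2}m^{2\alpha-1}F_n(m\,\cdot)$. Both have period $2\pi/N$ in each variable, so all their modes with $|k|<N$ vanish. Hence $N(f)\geq N$. The function $\Lambda^\alpha\Theta$ on $\T_n^2$ is the periodization of a function of size $O((1+|x|)^{-2-\alpha})$, so $F_n$ is bounded in $L^p(\T_n^2)$ uniformly in $n$. Consequently
\[
\|f\|_p\lesssim N^{2\alpha-1}n^{2\alpha-1-2/p},
\]
which tends to zero as $n\to\infty$ because $p<p_\alpha$. \qed

\subsection{The supercritical case: proof of Theorem \ref{thm-super}}
Let $\mathcal F$ be the closure in $L^p\cap H^{-\alpha/2}$ of the even trigonometric polynomials in $x_1$ with zero mean. For the last assertion take the closure in $C^\beta$ instead. Let $\mathcal O_N$ be the interior of the set of $f\in\mathcal F$ that admit two distinct steady viscosity solutions with the same projection $P_N$. By Baire's theorem it suffices to show that every trigonometric polynomial $f^0\in\mathcal F$ lies in the closure of $\mathcal O_N$.

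\emph{Step 1: adding a thin front.} On the line, $\bar U(y)=y/(s^2+y^2)$ satisfies $|\partial|\bar U=\kappa_s\bar U$ with $\kappa_s=2s/(s^2+y^2)$. The operator $\Lambda_1-\kappa_s$ is positive for $s>2$. It has negative spectrum for small $s$, because $\kappa_s\to2\pi\delta_0$ and $H^{1/2}(\R)$ does not embed in $L^\infty$. By Lemma \ref{le-ind} we can fix $s$ and $A$ with $\ind_1(A\bar U)=-1$.

Let $U^0$ be the velocity profile of $\Lambda^{-\alpha}f^0$. For $k\in\mathbb N$ define
\[
U^k=U^0+Ak^{\alpha-2}\sum_{n\geq1}e^{-sn/k}\sin nx_1.
\]
This is the profile of the steady shear flow with force
\[
f^k=f^0-Ak^{\alpha-2}\sum_{n\geq1}n^\alpha e^{-sn/k}\cos nx_1.
\]
By Poisson summation, $f^k-f^0$ is a constant multiple of the periodization of the function $k^{2\alpha-1}\Rea(s-ikx_1)^{-1-\alpha}$. Hence
\begin{equation}\label{fk}
\|f^k-f^0\|_p\lesssim k^{2\alpha-1-1/p}.
\end{equation}
From the Fourier series, its norms in $H^{-\alpha/2}$ and $C^\beta$ are $O(k^{3(\alpha-1)/2})$ and $O(k^{2\alpha-1+\beta})$. Thus $f^k\to f^0$ in $\mathcal F$.

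In the variable $y=kx_1\in[-\pi k,\pi k]$, the operator $k^{-\alpha}\cL_k$ with profile $U^k$ becomes $\cL_1$ with profile $\tilde U^k(y)=k^{1-\alpha}U^k(y/k)$. Since $U^0(0)=0$, convergence of Riemann sums gives $\tilde U^k\to A\bar U$ locally uniformly. By Poisson summation, $|\partial|\tilde U^k-A|\partial|\bar U\to0$ uniformly on $[-\pi k,\pi k]$. As $|\partial|\bar U$ vanishes at infinity and the kernel of $\Lambda_1^{-1}$ decays exponentially, the corresponding operators $K$ converge in norm to the one on the line. Lemma \ref{le-pert}, with the core $C_c^\infty$, shows that $\ind_k(U^k)=-1$ for all large $k$.

Fix a large $k>N$. For each $j\in\mathbb N$, the operator $\cL_j$ with profile $\tau U^k$ has the form $\Lambda_j^\alpha(I+\tau C_j)$ with $C_j$ compact, so it is invertible for all but countably many $\tau$. Choose $\tau$ close to $1$ so that all the $\cL_j$ are invertible and $U=\tau U^k$ has $\ind_k(U)=-1$. Let $f_*=\tau f^k$, which is as close to $f^0$ as we wish, and $\Theta=\Lambda^{-\alpha}f_*$. By \eqref{Tsmall} there is a largest integer $m\geq k$ with $\ind_m(U)=-1$, and then
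\begin{equation}\label{prod}
\prod_{j\in m\mathbb N}\ind_j(U)=-1.
\end{equation}
We will show that $f_*\in\mathcal O_N$.

\emph{Step 2: the shear flow is isolated.} Let $\mathcal X$ be the space of real functions in $H^1(\T^2)$ that have zero mean, are even under $x\mapsto-x$, and have period $2\pi/m$ in $x_2$. For $\e>0$ let $A_\e=\Lambda^\alpha-\e\Delta$. Consider in $\mathcal X$ the equation
\begin{equation}\label{steady}
\theta+A_\e^{-1}(R^\perp\theta\cdot\nabla\theta-f)=0,\qquad f\in\mathcal F,
\end{equation}
whose left side is a compact perturbation of the identity. With $v=\theta-\Theta$ and $e=f-A_\e\Theta$ it reads
\[
A_\e v+B(\Theta,v)+R^\perp v\cdot\nabla v=e.
\]
We claim that there are $\rho>0$ and $C_*\geq1$ such that, for solutions of this equation,
\begin{equation}\label{isol}
\e\leq\rho,\quad\|v\|_2\leq\rho\quad\Longrightarrow\quad\|v\|_2\leq C_*\|e\|_{H^{-\alpha/2}}.
\end{equation}
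Otherwise there are solutions with $\e_n\to0$, $0\neq\|v_n\|_2\to0$, and $\|e_n\|_{H^{-\alpha/2}}=o(\|v_n\|_2)$. Testing with $v_n$ shows that $v_n/\|v_n\|_2$ is bounded in $H^{\alpha/2}$. A subsequence converges in $L^2$ to a nonzero solution of $\Lambda^\alpha v+B(\Theta,v)=0$ with zero mean. Its average in $x_2$ vanishes because that of $B(\Theta,v)$ does, and its other modes in $x_2$ vanish because the $\cL_j$ are invertible. This contradiction proves \eqref{isol}.

\emph{Step 3: the degree.} Let $\|f-f_*\|_{H^{-\alpha/2}}<\rho/(2C_*)$, and let $\e$ be small, so that $\|e\|_{H^{-\alpha/2}}<\rho/C_*$. For fixed $\e$, the energy identity bounds in $H^1$ all the solutions along the two homotopies below, so we may work in a large ball of $\mathcal X$. Deforming the nonlinear term to zero, we see that the total degree of \eqref{steady} is $1$.

On the set $\{\|\theta-\Theta\|_2<\rho\}$ we can deform $e$ to zero, thanks to \eqref{isol}. Then $\Theta$ is the only solution in this set. The linearization $I+A_\e^{-1}B(\Theta,\cdot)$ is the identity on functions of $x_1$. On the block $\{\Rea(We^{ijx_2}):W\in\mathcal H\cap H^1\}$, $j\in m\mathbb N$, it equals
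\[
(A_\e^{-1}D_\e)(I-D_\e^{-1}K),\qquad D_\e=D+\e\Lambda_j^2,
\]
where $\cL_j=D-K$. The first factor has index $1$, since it stays invertible as $U$ is deformed to zero. By Lemma \ref{le-pert}, the second factor is invertible with index $\ind_j(U)$ for small $\e$. This holds for all $j$ at once, because $D_\e^{-1}K$ also obeys \eqref{Tsmall}. By \eqref{prod}, the degree on $\{\|\theta-\Theta\|_2<\rho\}$ is $-1$. Hence \eqref{steady} has a solution with $\|\theta-\Theta\|_2\geq\rho$.

Apply this with $\e_n\to0$ and trigonometric polynomials $f_n\to f$ in $\mathcal F$. The solutions are smooth and bounded in $H^{\alpha/2}$. A subsequence converges in $L^2$ to a steady viscosity solution $\theta$ with $\|\theta-\Theta\|_2\geq\rho$. The only steady state independent of $x_2$ is $\Lambda^{-\alpha}f$, whose distance to $\Theta$ is less than $\rho$. So $\theta$ differs from one of its translates in $x_2$, which is a steady viscosity solution with the same force. Both have period $2\pi/m$ in $x_2$, so their modes with $|k_2|<m$ agree. Since $m>N$, we conclude that $f_*\in\mathcal O_N$. \qed

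\begin{Remark}\label{rem-lower}
With $f^0=0$, the bound \eqref{fk} and the identity $\ind_k(U^k)=-1$ hold for all $\alpha\in(0,2)$ and all $p$. Lemma \ref{le-pair} then gives, for each large $k$, a smooth force with $N(f)\geq k$ and $G\lesssim k^{2\alpha-1-1/p}$. For $\alpha=1$ these forces satisfy $N(f)\gtrsim G^{p/(p-1)}$.
\end{Remark}

\end{document}
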